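\documentclass[twoside]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1:}\ }

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
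\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{The extension problem for spaces with dominating mixed smoothness
on smooth, Lipschitz, and convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We answer Triebel's question whether spaces with dominating mixed smoothness on smooth domains admit bounded linear extension operators. For every $n\ge3$ we construct one bounded $C^\infty$ domain in $\rn$ on which none of the spaces $S^r_{p,q}B$, $S^r_{p,q}F$ with $r>1/p$, $p\ne2$, has such an operator. In the plane, every bounded Lipschitz domain has one for the Sobolev spaces $S^r_pH$ with $1<p<\infty$, $r>1/p$, $r-1/p\notin\N$. In all dimensions we obtain extension operators for convex domains if $r\in\N$ and for the ball if $r>0$. For $r\in\N$ we also give intrinsic norms on all bounded Lipschitz domains.
\end{abstract}

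\noindent{\bf Math Subject Classifications (MSC2020):} 46E35, 42B35, 46B70.

\smallskip
\noindent{\bf Keywords and Phrases:} dominating mixed smoothness, extension operators, Lipschitz domains, convex domains, intrinsic norms, complemented subspaces.

\section*{Introduction}

Spaces with dominating mixed smoothness go back to Nikol'skii and are the standard setting for sparse grids, hyperbolic cross approximation, and discrepancy. Their prototype is the Sobolev space $S^r_pW(\rn)$, $r\in\N$, $1<p<\infty$, normed by
\[
\|f|S^r_pW(\rn)\|=\sum_{\alpha\in\{0,\dots,r\}^n}\|D^\alpha f|L_p(\rn)\|.
\]
It belongs to the fractional scale $S^r_pH(\rn)$, which in turn is part of the scales $S^r_{p,q}A(\rn)$, $A\in\{B,F\}$, cf.\ \cite{ST87,Vyb06}. On a domain $\Omega$ all these spaces are defined by restriction. Each element of $S^r_{p,q}A(\Omega)$ thus has an extension of comparable norm. The \emph{extension problem} asks whether the extension can be chosen linearly, that is, whether there is a bounded linear operator
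\[
\Ext:S^r_{p,q}A(\Omega)\longrightarrow S^r_{p,q}A(\rn)\qquad\text{with}\qquad(\Ext f)|_\Omega=f.
\]
It is discussed by {\sc Triebel} in \cite[Sect.~1.2]{Tri10}, together with the related problems of intrinsic norms and of interpolation. For the Hilbert spaces $S^r_2H$ the extension of minimal norm is linear, so the interest lies in the other cases.

For isotropic spaces on Lipschitz domains the answer is positive by the theorems of {\sc Calder\'on}, {\sc Stein}, and {\sc Rychkov} \cite{Cal61,Ste70,Ryc99}. Mixed smoothness, however, is destroyed even by rotations, and the boundary cannot be flattened. The positive results known to us concern cubes and domains adapted to axis-parallel boxes, cf.\ \cite{BIN78,Ull08,Tri10,Kud19}. The most general one appears to be that of {\sc Kudryavtsev} \cite{Kud21}. It deals with a class of domains on which the B-spaces are described by mixed differences taken inside the domain. Such a description fails already for the disc, see Remark \ref{rem:cap}. On arbitrary domains a different, weighted scale is developed in \cite[Ch.~2]{Tri19}.

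We show that the answer to the extension problem depends on the dimension. Let $1<p<\infty$, $p\ne2$, $r>1/p$, and $r-1/p\notin\N$, which includes all $r\in\N$. Our main result is that
\[
\text{\em $S^r_pH(\Omega)$ has an extension operator for all bounded $C^\infty$ domains $\Omega\subset\rn$}
\quad\Longleftrightarrow\quad n\le2,
\]
and that the same holds for Lipschitz domains, cf.\ Theorems \ref{th:counter} and \ref{th:plane}. The negative part is more general. A single domain serves for all spaces $S^r_{p,q}A$ with $0<p,q\le\infty$, $p\neq 2$, $r>1/p$, and it can be taken arbitrarily close to a smooth convex domain.

The dichotomy is explained by Theorem \ref{th:sections}: a Lipschitz domain has an extension operator for $S^r_pH$ if, and only if, almost all of its sections by hyperplanes $\{x_i=t\}$ have extension operators of uniformly bounded norm. Smoothness of the boundary says very little about these sections. For $n=2$ they are open subsets of the line, where the gaps can be filled by polynomials as in {\sc Whitney}'s theorem \cite{Whi34}. For $n\ge3$ they can encode any system of linear equations with coefficients $\pm1$, and the solution spaces of such systems are not uniformly complemented in $\ell_p$.

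Convexity removes this obstruction. Every bounded convex domain in $\rn$ has an extension operator for $S^r_pW$, cf.\ Theorem \ref{th:convex}, and the ball has one for $S^r_pH$ for every real $r>0$, cf.\ Theorem \ref{th:ball}. As for the two related problems, Corollary \ref{cor:intrinsic} and Theorem \ref{th:convex} give intrinsic norms in $S^r_pW(\Omega)$, and Remark \ref{rem:cap} shows that the usual interpolation formula is false on the ball. We do not decide every case. In particular, we leave open general smooth domains if $r\le1/p$ or $p=2\ne q$, the remaining B- and F-spaces in the plane, and general convex domains if $r\notin\N$.

Section 1 fixes the notation. The counterexample is given in Section 2. Section 3 contains the criterion for Lipschitz domains and the planar case, and Section 4 deals with convex domains and the ball.

\section{Preliminaries}

We write $a\lesssim b$ if $a\le cb$ with $c$ independent of the relevant variables, and $a\sim b$ if also $b\lesssim a$. Points of $\rn$ are split as $x=(x',x_n)$. By $\one_G$ we denote the characteristic function of $G$, by $\ev_t$ the evaluation at $t\in\R$, and by $p'$ the exponent conjugate to $p$. Throughout, $\chi\in C_0^\infty(-2,2)$ is a fixed function with $\chi=1$ on $[-1,1]$. All operators are linear. The boundary of a Lipschitz domain is locally, after a rotation, the graph of a Lipschitz function, with the domain on one side.

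\subsection{Spaces with dominating mixed smoothness}

Let $\Delta_j$, $j\in\N_0^n$, be the tensor products of the usual one-dimensional dyadic Fourier blocks. Thus $f=\sum_j\Delta_jf$, and $\Delta_jf$ has its spectrum in $\prod_i[-2^{j_i+1},2^{j_i+1}]$.

\begin{definition}
Let $r\in\R$ and $0<p,q\le\infty$. The space $S^r_{p,q}B(\rn)$ consists of all $f\in\mathcal S'(\rn)$ with
\[
\|f|S^r_{p,q}B(\rn)\|=\Big(\sum_{j\in\N_0^n}2^{r(j_1+\dots+j_n)q}\|\Delta_jf|L_p(\rn)\|^q\Big)^{1/q}<\infty
\]
$($a supremum if $q=\infty)$. For $p<\infty$ one obtains $S^r_{p,q}F(\rn)$ by interchanging the $\ell_q$- and $L_p$-quasi-norms. For $1<p<\infty$ the space $S^r_pH(\rn)$ is normed by $\|\Lambda_1\cdots\Lambda_nf|L_p(\rn)\|$, where $\Lambda_i=(1-\partial_i^2)^{r/2}$.
\end{definition}

For $n=1$ these are the classical spaces $B^r_{p,q}$, $F^r_{p,q}$, and $H^r_p$. The quasi-norm of $f_1\otimes\dots\otimes f_n$ is the product of the quasi-norms of the factors. We recall from \cite{ST87,Vyb06} that $S^r_pH=S^r_{p,2}F$, that $S^r_pH=S^r_pW$ if $r\in\N$, and that
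\begin{equation}\label{eq:emb}
S^r_{p,\min(p,q)}B(\rn)\hookrightarrow S^r_{p,q}A(\rn)\hookrightarrow S^r_{p,\infty}B(\rn).
\end{equation}
If $r>1/p$ and $f\in S^r_{p,\infty}B(\rn)$, then $\sum_j\Delta_jf$ converges uniformly, so $f$ is bounded and continuous. Smooth functions with bounded derivatives of all orders $\ge0$ are pointwise multipliers in $S^r_pH(\rn)$.

\subsection{Extension operators}

\begin{definition}
Let $X$ be a quasi-Banach space of distributions on $\rn$ and let $U\subset\rn$ be open. Then $X(U)$ is the space of restrictions to $U$ with the quotient quasi-norm. An extension operator is a bounded operator $\Ext:X(U)\to X$ with $(\Ext f)|_U=f$. We denote by $e(U)\in[0,\infty]$ the infimum of the norms of all extension operators, with $e(\emptyset)=0$.
\end{definition}

By the formula $Tf=\Ext(f|_U)$, extension operators correspond, with equal norms, to the bounded operators $T:X\to X$ satisfying
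\begin{equation}\label{eq:T}
Tf=f\ \text{ on }U\text{ for all }f,\qquad\qquad Tf=0\ \text{ whenever }f=0\text{ on }U.
\end{equation}
We call these \emph{$U$-operators}. If $T_k$, $k\in\N$, are operators of norm at most $M$ with values in a reflexive space, then by their \emph{weak limit} we mean the pointwise weak limit along a fixed free ultrafilter. It is again a linear operator of norm at most $M$.

\section{A smooth domain without extension operators}

In this section $0<p,u\le\infty$ and $\sigma:=r-1/p>0$. We fix an integer $k>r$.

\subsection{Atoms, functionals, and projections}

Let $0<\rho\le1$, and let $s_1,\dots,s_N\in\R$ have mutual distances at least $\rho$. For fixed $\varphi\in C_0^\infty(\R)$,
\begin{equation}\label{eq:atoms}
\Big\|\sum_{a=1}^Nv_a\,\varphi\Big(\frac{\cdot-s_a}{\rho}\Big)\Big|B^r_{p,u}(\R)\Big\|\lesssim\rho^{-\sigma}\|v|\ell_p^N\|
\end{equation}
uniformly in $N$, $\rho$, and the points. Indeed, the $k$-th modulus of smoothness of the sum in $L_p$ is at most $c\min(1,t/\rho)^k\rho^{1/p}\|v|\ell_p^N\|$, and the characterization by differences \cite[Sect.~2.5.12]{Tri83} applies.

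Next we estimate functionals. Let $L$ be an $N$-tuple of compactly supported finite measures on $\R$, regarded as a map into $\ell_p^N$. With $\bar p=\min(1,p)$ we put
\begin{gather*}
\|L\|_j=\sup\big\{\|Lg|\ell^N_p\|:\ \|g|L_p(\R)\|\le1,\ \supp\hat g\subset[-2^{j+1},2^{j+1}]\big\},\\
[L]=\Big(\sum_{j=0}^\infty\big(2^{-jr}\|L\|_j\big)^{\bar p}\Big)^{1/\bar p}.
\end{gather*}

\begin{lemma}\label{lem:funct}
\begin{enumerate}
\item[(i)] For such maps $L_1,\dots,L_n$ and all $F\in S^r_{p,\infty}B(\rn)$,
\[
\|(L_1\otimes\dots\otimes L_n)F|\ell_p\|\le[L_1]\cdots[L_n]\,\|F|S^r_{p,\infty}B(\rn)\|.
\]
\item[(ii)] We have $[\ev_t]\lesssim1$. If a measure $\mu$ of total variation $|\mu|$ is supported in an interval of length $\rho\le1$ and $\mu(\R)=0$, then $[\mu]\lesssim|\mu|\rho^\vartheta$, where $\vartheta=\frac12\min(1,\sigma)$.
\item[(iii)] Let $\omega\in C_0^\infty(\R)$ be orthogonal to the polynomials of degree less than $k$. Let $s_a$ and $\rho$ be as above and $Lg=\big(\int g(s_a+\rho s)\omega(s)\ud s\big)_{a=1}^N$. Then $[L]\lesssim\rho^\sigma$, uniformly in $N$, $\rho$, and the points.
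\end{enumerate}
\end{lemma}

\begin{proof}
Applying the $L_i$ one after another and using Fubini's theorem, we get
\[
\|(L_1\otimes\dots\otimes L_n)\Delta_jF|\ell_p\|\le\|L_1\|_{j_1}\cdots\|L_n\|_{j_n}\|\Delta_jF|L_p(\rn)\|.
\]
Summation over $j$ gives (i). Now let $g$ be as in the definition of $\|L\|_j$. The inequalities of Bernstein and Plancherel--P\'olya \cite[Sects.~1.3, 1.4]{Tri83} give
\[
\Big\|\big(\sup_I|g^{(m)}|\big)_I\,\Big|\ell_p\Big\|\lesssim2^{j(m+1/p)},\qquad m=0,\dots,k,
\]
where $I$ runs through the dyadic intervals of length $2^{-j}$. Hence $\|\ev_t\|_j\lesssim2^{j/p}$ and $\|\mu\|_j\lesssim|\mu|2^{j/p}\min(1,2^j\rho)$, which yields (ii).

In (iii), suppose first that $2^j\rho\le1$. By Taylor's formula the $a$-th component of $Lg$ is bounded by $c\rho^k\sup_{|s-s_a|\le c\rho}|g^{(k)}(s)|$. Each $I$ meets at most $c2^{-j}/\rho$ of these neighbourhoods, so $\|L\|_j\lesssim(2^j\rho)^k\rho^{-1/p}$. If $2^j\rho>1$, each $I$ meets boundedly many of them, and the case $m=0$ gives $\|L\|_j\lesssim2^{j/p}$. Since $1/p<r<k$, summation gives (iii).
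\end{proof}

A \emph{sign matrix} is a finite matrix with entries $\pm1$. The next fact is classical, cf.\ {\sc Sobczyk} \cite{Sob41} and, for the averaging argument, {\sc Rudin} \cite{Rud62}.

\begin{lemma}\label{lem:walsh}
Suppose that there is $K\ge1$ such that, for every $N$ and every sign matrix $W$ with $N$ columns, some projection of $\ell_p^N$ onto $\ker W$ has norm at most $K$. Then $p=2$.
\end{lemma}

\begin{proof}
If $p<1$, testing on unit vectors shows that the norm of an operator on $\ell_1^N$ does not exceed its norm on $\ell_p^N$. So we may assume $p\ge1$. Let $N=2^m$ and identify the index set with the group $\Z_2^m$. The span of any proper subset of the characters is the kernel of the sign matrix formed by the remaining ones. Averaging the given projection over translations, we see that the orthogonal projection onto this span has norm at most $K$. These projections are self-adjoint, so $p=\infty$ reduces to $p=1$. For $p<\infty$ it follows that the sums $\sum\pm w$ over all characters $w$ have comparable norms, uniformly in $N$ and in the signs. The sum with all signs positive has norm $N$. By Khintchine's inequality the $p$-th mean of the norms is $\sim N^{1/p+1/2}$. Hence $p=2$.
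\end{proof}

\subsection{Construction of the domain}

Let $(W_l)_{l\ge20}$ be a sequence in which every sign matrix occurs infinitely often, and such that $W_l$ has at most $l$ rows and at most $l$ columns. Fix $l$ and write $W_l=(w_{ba})$, $1\le b\le M$, $1\le a\le N$. Suppressing the index $l$, we put
\[
\tau=1/l,\qquad\eta=2^{-l},\qquad\eps=2^{-l^2},\qquad h=l\eps,\qquad s_a=\tau+a\eta\quad(1\le a\le l).
\]
To each column $a$ we attach two intervals, and to each row $b$ we attach $N$ longer ones,
\[
I_a^\iota=s_a+\eps[2\iota,2\iota+1],\quad\iota=0,1,\qquad\quad J_b^m=s_b+h[2m,2m+1],\quad m=0,\dots,N-1,
\]
with the convention $J_b^N=J_b^0$. Note that $2lh<\eta/8$. With $\iota(a,b)=(1+w_{ba})/2$ let
\begin{equation}\label{eq:El}
E_l=\bigcup_{a,b}\Big(I_a^{\iota(a,b)}\times J_b^a\Big)\cup\Big(I_a^{1-\iota(a,b)}\times J_b^{a-1}\Big).
\end{equation}
Then $E_l\subset V_l\times V_l$, where the intervals $V_l=[\tau,\tau+(l+1)\eta]$ are pairwise disjoint and accumulate only at $0$. Hence $E=\{0\}\cup\bigcup_lE_l$ is a compact subset of $[0,\frac1{10}]^2$.

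Let $n\ge3$ and $E'=E\times\{0\}^{n-3}\subset\R^{n-1}$. Choose a convex radial function $\Phi_0\in C^\infty(\R^{n-1})$, $\Phi_0\ge0$, which vanishes exactly for $|x'|\le1$ and is at most $1/3$ for $|x'|\le2$. Choose $\Phi_1\in C_0^\infty(\{|x'|<2\})$ with $0\le\Phi_1\le1/3$ whose zeros in $\{|x'|\le1\}$ are exactly the points of $E'$. We define
\begin{equation}\label{eq:Omega}
\Omega=\big\{x\in\rn:\ \Phi_0(x')+\Phi_1(x')+(x_n-1)^2<1\big\}.
\end{equation}
The set $\{\Phi_0+\Phi_1<1\}$ is a ball of radius greater than $2$, and $\nabla(\Phi_0+\Phi_1)\ne0$ on its boundary. Therefore $\Omega$ is a bounded connected $C^\infty$ domain. Moreover,
\begin{equation}\label{eq:touch}
\overline\Omega\cap\{x_n\le0\}=E'\times\{0\},\qquad E'\times(0,1)\subset\Omega.
\end{equation}
Since $\Phi_1$ may be multiplied by a small positive constant, $\Omega$ can be made arbitrarily close in $C^\infty$ to a convex domain.

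\subsection{Non-existence of extension operators}

\begin{theorem}\label{th:counter}
Let $n\ge3$ and let $\Omega$ be the domain \eqref{eq:Omega}. Let $0<p,u\le\infty$, $p\ne2$, and $r>1/p$. Then there is no bounded operator
\[
\Ext:S^r_{p,u}B(\Omega)\longrightarrow S^r_{p,\infty}B(\rn)\qquad\text{with}\qquad(\Ext f)|_\Omega=f.
\]
In particular, by \eqref{eq:emb}, none of the spaces $S^r_{p,q}A(\Omega)$, $0<q\le\infty$, has an extension operator.
\end{theorem}

\begin{proof}
Suppose that $\Ext$ exists. Then $PF=F-\Ext(F|_\Omega)$ is bounded from $X_0=S^r_{p,u}B(\rn)$ to $X_1=S^r_{p,\infty}B(\rn)$. Each $PF$ vanishes on $\Omega$, and $PF=F$ if $F$ vanishes on $\Omega$.

Fix a sign matrix $W$ and let $l\to\infty$ through the indices with $W_l=W$. We shall construct a projection onto $\ker W$ whose norm is bounded independently of $W$, in contradiction to Lemma \ref{lem:walsh}. Constants in $\lesssim$ depend neither on $W$ nor on $l$. Constants $C$ may depend on $W$ and on the vector $v$ below, but not on $l$.

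\step1 \emph{Functions vanishing near $E$.} Let $\varphi\in C_0^\infty(-\frac12,\frac32)$ be equal to $1$ near $[0,1]$. For $v\in\ell_p^N$ put
\[
\alpha_v(s)=\sum_av_a\,\varphi\Big(\frac{s-s_a}{\eps}-2\Big).
\]
This function equals $\iota v_a$ near $I_a^\iota$. Now let $v\in\ker W$ and $S_{b,m}=\sum_{a\le m}w_{ba}v_a$, so that $S_{b,0}=S_{b,N}=0$. Then
\[
\beta_v(s)=\sum_b\sum_{m=0}^{N-1}S_{b,m}\,\varphi\Big(\frac{s-s_b}{h}-2m\Big)
\]
equals $S_{b,m}$ near $J_b^m$ for $m=0,\dots,N$. For $\iota=\iota(a,b)$ we have $2\iota-1=w_{ba}$, and therefore
\[
c_{ab}:=\iota v_a-S_{b,a}=(1-\iota)v_a-S_{b,a-1}.
\]
In other words, $\alpha_v(x_1)-\beta_v(x_2)$ has the same value $c_{ab}$ near both rectangles in \eqref{eq:El} that belong to $(a,b)$. Consequently,
\[
g_v(x_1,x_2)=\alpha_v(x_1)\chi(x_2)-\chi(x_1)\beta_v(x_2)-\sum_{a,b}c_{ab}\,\chi\Big(\frac{x_1-s_a}{\eta/8}\Big)\chi\Big(\frac{x_2-s_b}{\eta/8}\Big)
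\]
vanishes near $E_l$. Its support lies in the closed set $(V_l\times\R)\cup(\R\times V_l)$, which does not meet $E\setminus E_l$. So $g_v$ vanishes near $E$. By \eqref{eq:atoms},
\begin{equation}\label{eq:cheap}
\eps^\sigma\|g_v-\alpha_v\otimes\chi|S^r_{p,u}B(\R^2)\|\le C\eps^\sigma(h^{-\sigma}+\eta^{-2\sigma})\longrightarrow0.
\end{equation}

\step2 \emph{Passing to $\rn$.} For $g\in C_0^\infty(\R^2)$ and $0<\delta<1/4$ let
\[
g^\delta(x)=\delta^\sigma g(x_1,x_2)\,\chi(x_3)\cdots\chi(x_{n-1})\,\varphi(x_n/\delta-2).
\]
Then $\|g^\delta|X_0\|\lesssim\|g|S^r_{p,u}B(\R^2)\|$. If $g$ vanishes near $E$, then \eqref{eq:touch} and compactness show that $g^\delta=0$ on $\Omega$ for small $\delta$. As $g_v$ depends linearly on $v$, we can fix $\delta=\delta(l)$ such that $g_v^\delta=0$ on $\Omega$ for all $v\in\ker W$. We define
\[
\mathcal Jv=\eps^\sigma(\alpha_v\otimes\chi)^\delta,\qquad v\in\ell_p^N.
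\]
By \eqref{eq:atoms} we have $\|\mathcal J:\ell_p^N\to X_0\|\lesssim1$.

Fix, once and for all, functions $\omega_m\in C_0^\infty(2m,2m+1)$, $m\in\N_0$, with integral $1$ and vanishing moments of orders $1,\dots,k-1$. Put
\begin{gather*}
\mu_a^\iota(g)=\int g(s_a+\eps s)\omega_\iota(s)\ud s,\qquad\nu_b^m(g)=\int g(s_b+hs)\omega_m(s)\ud s\quad(m<N),\\
\kappa(g)=\int g(\delta s)(\omega_1-\omega_0)(s)\ud s,\qquad\nu_b^N=\nu_b^0,\qquad\lambda_a=\mu_a^1-\mu_a^0.
\end{gather*}
For $F\in X_1$ and measures $\mu,\nu$ on $\R$ we write
\[
\langle\mu,\nu\rangle_F=(\eps\delta)^{-\sigma}\big(\mu\otimes\nu\otimes\ev_0^{\otimes(n-3)}\otimes\kappa\big)F,\qquad\mathcal RF=\big(\langle\lambda_a,\ev_\tau\rangle_F\big)_{a=1}^N.
\]
Then $\mathcal R\mathcal J=\id$, and Lemma \ref{lem:funct} gives $\|\mathcal R:X_1\to\ell_p^N\|\lesssim1$.

\step3 \emph{Functions vanishing on $\Omega$ almost solve the system.} Let $F\in X_1$ vanish on $\Omega$, and let $\iota=\iota(a,b)$. By \eqref{eq:El} and \eqref{eq:touch} we have $\langle\mu_a^\iota,\nu_b^a\rangle_F=\langle\mu_a^{1-\iota},\nu_b^{a-1}\rangle_F=0$. Subtraction gives
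\[
w_{ba}\langle\lambda_a,\nu_b^a\rangle_F+\langle\mu_a^{1-\iota},\nu_b^a-\nu_b^{a-1}\rangle_F=0.
\]
We replace $\nu_b^a$ in the first term and $\mu_a^{1-\iota}$ in the second term by $\ev_\tau$. These three measures have mass $1$ and are supported in $V_l$. By Lemma \ref{lem:funct} the differences have $[\,\cdot\,]\le C(l\eta)^\vartheta$, while $[\lambda_a]\le C\eps^\sigma$, $[\nu_b^a-\nu_b^{a-1}]\le Ch^\sigma$, and $[\kappa]\le C\delta^\sigma$. Hence
\[
\big|w_{ba}(\mathcal RF)_a+\langle\ev_\tau,\nu_b^a-\nu_b^{a-1}\rangle_F\big|\le Cl^\sigma(l\eta)^\vartheta\|F|X_1\|.
\]
In the sum over $a=1,\dots,N$ the second terms cancel, because $\nu_b^N=\nu_b^0$. We obtain
\begin{equation}\label{eq:almost}
\max_b|(W\mathcal RF)_b|\le Cl^{\sigma+\vartheta}2^{-l\vartheta}\|F|X_1\|.
\end{equation}

\step4 The operators $\Pi_l=\mathcal RP\mathcal J$ on $\ell_p^N$ satisfy $\|\Pi_l\|\lesssim1$. A subsequence converges to an operator $\Pi$ with the same bound. By \eqref{eq:almost}, applied to $F=P\mathcal Jv$, the range of $\Pi$ lies in $\ker W$. If $v\in\ker W$, then $Pg_v^\delta=g_v^\delta$, and \eqref{eq:cheap} yields
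\[
\Pi_lv-v=\mathcal R(P-\id)\big(\mathcal Jv-\eps^\sigma g_v^\delta\big)\longrightarrow0.
\]
Thus $\Pi$ is a projection onto $\ker W$ with $\|\Pi\|\lesssim1$, which is the desired contradiction.
\end{proof}

\section{Extension results on Lipschitz domains}

From now on $1<p<\infty$ and $r>0$. In this section $\Omega\subset\rn$, $n\ge2$, is a bounded Lipschitz domain. We write $\Omega^i_t\subset\R^{n-1}$ for its section by the hyperplane $\{x_i=t\}$, and put
\[
X=S^r_pH(\rn),\qquad Z=S^r_pH(\R^{n-1}),\qquad Y_i=L_p(\R;Z),
\]
where $x_i$ is the outer variable in $Y_i$. Thus $Y_i$ is normed by $\|\prod_{j\ne i}\Lambda_jf|L_p(\rn)\|$. We shall use that
\begin{equation}\label{eq:dense}
C_0^\infty(\rn\setminus\overline\Omega)\ \text{ is dense in }\ \{f\in Y_i:f=0\text{ on }\Omega\}.
\end{equation}
This follows in the usual way. One truncates at infinity, applies a partition of unity, translates each boundary piece slightly in an outward direction, and mollifies.

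\subsection{A reproducing formula}

We combine kernels supported in a cone and having many vanishing moments, as in \cite{Cal61,Ryc99}, with the idea of {\sc Smith} \cite{Smi70} to represent a function by its unmixed derivatives.

Let $\cH=L_2((0,1),\mathrm dt/t)$ and $\phi_t=t^{-n}\phi(\cdot/t)$. Suppose that $\phi=\phi^1\otimes\dots\otimes\phi^n$, where $\phi^j\in C_0^\infty(\R)$ for $j\ne i$, while $\phi^i$ has mean zero and is, together with its derivative, bounded by $c(1+|s|)^{-1-\epsilon}$ for some $\epsilon>0$. Then
\begin{equation}\label{eq:square}
f\longmapsto(\phi_t*f)_{0<t<1}\quad\text{is bounded from }L_p(\rn)\text{ to }L_p(\rn;\cH).
\end{equation}
This is the one-dimensional Littlewood--Paley inequality \cite{BCP62} in $x_i$, followed by the Fefferman--Stein maximal inequality in each of the other variables, cf.\ \cite{Gra14}. Convolutions commute with the $\Lambda_j$, so the same map is bounded from $Y_i$ to its $\cH$-valued version $Y_i(\cH)$.

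By the cone property, each point of $\overline\Omega$ has an open neighbourhood $O$ for which there is a closed axis-parallel cube $Q$ with
\begin{equation}\label{eq:cone}
(O\cap\Omega)-tQ\subset\Omega,\qquad0<t\le1.
\end{equation}
Take a finite smooth partition of unity on $\overline\Omega$ subordinate to these neighbourhoods, and let $\zeta\in C_0^\infty(O)$ be one of its members. Let $\theta\in C_0^\infty(O)$ equal $1$ near $\supp\zeta$. Replacing $Q$ by $\{cy:y\in Q\}$ with small $c>0$, we may assume that $\theta=1$ on $\supp\zeta-tQ$ for $0<t\le1$.

Let $\varphi=\varphi^1\otimes\dots\otimes\varphi^n\in C_0^\infty(Q)$, where each factor has integral $1$ and vanishing moments of orders $1,\dots,L$ for some $L>r+2$. Put $\psi^i=\partial_i(x_i\varphi)$. This is a tensor product whose $i$-th factor has vanishing moments of orders $0,\dots,L$. Since $-t\partial_t\varphi_t=\sum_i\psi^i_t$, we have
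\begin{equation}\label{eq:repro}
f=\varphi*\varphi*f+2\sum_{i=1}^n\int_0^1\varphi_t*\psi^i_t*f\,\frac{\mathrm dt}t,\qquad f\in L_p(\rn).
\end{equation}

\begin{lemma}\label{lem:synth}
\begin{enumerate}
\item[(i)] The map $f\mapsto(t^{-r}\psi^i_t*f)_t$ is bounded from $X$ to $Y_i(\cH)$.
\item[(ii)] The operator
\[
\mathcal C(f,g^1,\dots,g^n)=\zeta\Big(\varphi*\varphi*(\one_\Omega f)+2\sum_{i=1}^n\int_0^1t^r\varphi_t*g^i_t\,\frac{\mathrm dt}t\Big)
\]
is bounded from $L_p(\Omega)\times\prod_iY_i(\cH)$ to $X$. Its value equals $\zeta f$ on $\Omega$, provided that $g^i_t=t^{-r}\psi_t^i*(\one_\Omega f)$ on $\Omega\cap\{\theta=1\}$ for all $i$ and almost all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|\partial_i|^{r}$ be the Fourier multiplier $|\xi_i|^{r}$. Then $\|f|X\|\sim\|f|Y_i\|+\big\||\partial_i|^rf\,\big|Y_i\big\|$. We have $t^{-r}\psi^i_t*f=\phi_t*|\partial_i|^rf$ with $\phi=|\partial_i|^{-r}\psi^i$. By the moment conditions, \eqref{eq:square} applies to $\phi$. This proves (i).

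For (ii) let $Bg=\int_0^1t^r\varphi_t*g_t\ud t/t$. Since $r>0$, the $\cH$-norm of $B^*h$ is pointwise dominated by the Hardy--Littlewood maximal function of $h$. Furthermore, $|\partial_i|^rBg=\int_0^1\phi_t*g_t\ud t/t$ with $\phi=|\partial_i|^r\varphi$. The $i$-th factor of this $\phi$ has mean zero, and it is $O(|s|^{-1-r})$ together with its derivative. So the adjoint of $|\partial_i|^rB$ is bounded by \eqref{eq:square} with $p'$ in place of $p$. Hence $B$ and $|\partial_i|^rB$ map $L_p(\rn;\cH)$ to $L_p(\rn)$, and $B$ maps $Y_i(\cH)$ to $X$. The last assertion follows from \eqref{eq:repro} for $\one_\Omega f$, because $x-tQ\subset\Omega\cap\{\theta=1\}$ if $x\in\Omega\cap\supp\zeta$.
\end{proof}

\subsection{Reduction to the sections}

The point of Lemma \ref{lem:synth} is that $Y_i$ requires no smoothness in $x_i$. Its elements can therefore be extended section by section.

\begin{lemma}\label{lem:meas}
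Let $g\in L_p(\Omega)$, and let $\rho(t)\in[0,\infty]$ be the norm of $g|_{x_i=t}$ in $Z(\Omega^i_t)$. Then $\rho$ is measurable. If $\rho\in L_p(\R)$, there is $G\in Y_i$ with $G|_\Omega=g$ and $\|G|Y_i\|\le\|\rho|L_p(\R)\|$.
\end{lemma}

\begin{proof}
Let $i=n$, and let $(z_l)$ be dense in $Z$. By density and reflexivity,
\[
\rho(t)=\sup_{m\in\N}\,\inf\big\{\|z_l|Z\|:\ \|z_l-g(\cdot,t)|L_p(\Omega^n_t)\|<1/m\big\},
\]
so $\rho$ is measurable. Let $\rho\in L_p(\R)$ and let $I$ be a bounded interval with $\Omega\subset\R^{n-1}\times I$. For almost every $t\in I$ let $G_m(t)$ be the first $z_l$ with $\|z_l-g(\cdot,t)|L_p(\Omega^n_t)\|<1/m$ and $\|z_l|Z\|<\rho(t)+1/m$. Put $G_m(t)=0$ otherwise. Any weak cluster point of $(G_m)$ in $Y_n$ has the required properties.
\end{proof}

\begin{theorem}\label{th:sections}
Let $\Omega\subset\rn$, $n\ge2$, be a bounded Lipschitz domain, $1<p<\infty$, and $r>0$. Then $S^r_pH(\Omega)$ has an extension operator if, and only if,
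\begin{equation}\label{eq:crit}
\max_{1\le i\le n}\ \operatorname*{ess\,sup}_{t\in\R}\ e(\Omega^i_t)<\infty,
\end{equation}
where $e$ refers to $S^r_pH(\R^{n-1})$.
\end{theorem}

\begin{proof}
\underline{Step 1:} Assume \eqref{eq:crit}. We claim that there is an $\Omega$-operator $T_i$ on each $Y_i$. Let $i=n$. In every dyadic interval $I$ we choose a point $t_I$ and an $\Omega^n_{t_I}$-operator $T_I$ on $Z$, with uniformly bounded norms. Put $(T^{(k)}g)(t)=T_I(g(t))$ if $t\in I$ and $|I|=2^{-k}$, and let $T_n$ be the weak limit of the $T^{(k)}$.

On a box compactly contained in $\Omega$ we have $T^{(k)}g=g$ for large $k$. Hence $T_ng=g$ on $\Omega$. If $g\in C_0^\infty(\rn\setminus\overline\Omega)$, then $T^{(k)}g=0$ as soon as $2^{-k}<\dist(\supp g,\Omega)$. By \eqref{eq:dense}, $T_n$ satisfies \eqref{eq:T}.

\step2 The space $Y_i$ is isometric to $L_p(\rn)$. By the Marcinkiewicz--Zygmund theorem, cf.\ \cite{Gra14}, $T_i\otimes\id_\cH$ is bounded on $Y_i(\cH)$, and it inherits \eqref{eq:T}. For $f\in X$ let
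\[
g^i=(T_i\otimes\id_\cH)\big(t^{-r}\theta\cdot(\psi^i_t*f)\big)_t,\qquad T_\zeta f=\mathcal C(f|_\Omega,g^1,\dots,g^n).
\]
By \eqref{eq:cone} we have $\psi^i_t*f=\psi^i_t*(\one_\Omega f)$ on $O\cap\Omega$. Lemma \ref{lem:synth} shows that $T_\zeta$ is bounded on $X$ and that $T_\zeta f=\zeta f$ on $\Omega$. If $f=0$ on $\Omega$, then $\theta\cdot(\psi^i_t*f)=0$ on $\Omega$, so all $g^i$ vanish and $T_\zeta f=0$. The sum of the $T_\zeta$ over the partition of unity is an $\Omega$-operator on $X$.

\step3 Conversely, let $T$ be an $\Omega$-operator on $X$, and let again $i=n$. Choose $a,b\in C_0^\infty(-1,1)$ with $\int ab=1$, where $b$ has vanishing moments of orders $0,\dots,L$. For $t\in\R$ and $\delta=2^{-k}$ put
\[
a_\delta=\delta^{r-1/p}a\Big(\frac{\cdot-t}\delta\Big),\qquad b_\delta=\delta^{-r-1/p'}b\Big(\frac{\cdot-t}\delta\Big).
\]
These functions are uniformly bounded in $H^r_p(\R)$ and $H^{-r}_{p'}(\R)$, respectively, and $\int a_\delta b_\delta=1$. Let $T_t:Z\to Z$ be the weak limit of the operators
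\[
z\longmapsto\int T(z\otimes a_\delta)(\cdot,s)\,b_\delta(s)\ud s.
\]
Then $\|T_t\|\lesssim\|T\|$. By \eqref{eq:T}, $T_tz=z$ on $\Omega^n_t$, and $T_t$ vanishes on $D_t=C_0^\infty(\{x':(x',t)\notin\overline\Omega\})$.

It remains to show that, for almost all $t$, the closure of $D_t$ contains every $z\in Z$ which vanishes on $\Omega^n_t$. For fixed $z\in Z$ consider
\[
\rho_z(t)=\|z|Z(\Omega^n_t)\|\le\bar\rho_z(t)=\dist_Z(z,D_t).
\]
The function $\bar\rho_z$ is upper semicontinuous. Let $G$ and $I$ be as in Lemma \ref{lem:meas} and its proof, with $g(x)=z(x')$. Then $z\otimes\one_I-G$ vanishes on $\Omega$. Approximating it according to \eqref{eq:dense}, we find $\int_I\bar\rho_z^{\,p}\le\|G|Y_n\|^p\le\int_I\rho_z^p$. So $\rho_z=\bar\rho_z$ almost everywhere on $I$. Both sides are $1$-Lipschitz in $z$ and $Z$ is separable, so one null set serves for all $z$. Hence $T_t$ is an $\Omega^n_t$-operator for almost all $t\in I$. The other sections are empty.
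\end{proof}

The norm of $S^r_pW(\Omega)$ is determined by the sections as well, whether or not \eqref{eq:crit} holds.

\begin{corollary}\label{cor:intrinsic}
Let $r\in\N$. A function $f\in L_p(\Omega)$ belongs to $S^r_pW(\Omega)$ if, and only if, $\partial_i^rf\in L_p(\Omega)$ for all $i$ and
\begin{equation}\label{eq:intr}
\|f|L_p(\Omega)\|+\sum_{i=1}^n\Big(\int_\R\big\|(\partial_i^rf)|_{x_i=t}\,\big|S^r_pW(\Omega^i_t)\big\|^p\ud t\Big)^{1/p}
\end{equation}
is finite. This expression is an equivalent norm.
\end{corollary}

\begin{proof}
By Fubini's theorem, \eqref{eq:intr} is dominated by $\|f|S^r_pW(\Omega)\|$. Conversely, let $G_i\in Y_i$ be the extension of $\partial_i^rf$ from Lemma \ref{lem:meas}. By the moment conditions, $\psi^i=\partial_i^r\tilde\psi^i$, where $\tilde\psi^i\in C_0^\infty(Q)$ is admissible in \eqref{eq:square}. On $O\cap\Omega$ we have $t^{-r}\psi^i_t*(\one_\Omega f)=\tilde\psi^i_t*G_i$. We apply Lemma \ref{lem:synth}(ii) with $g^i_t=\tilde\psi^i_t*G_i$ and sum over $\zeta$.
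\end{proof}

\subsection{The planar case}

For $n=2$ condition \eqref{eq:crit} concerns open subsets of the line. The next result is classical for $r\in\N$, where Step 1 of the proof suffices.

\begin{proposition}\label{prop:line}
Let $r>1/p$ and $r-1/p\notin\N$. Then, for the space $H^r_p(\R)$, we have $e(U)\le c(r,p)$ for all open sets $U\subset\R$.
\end{proposition}

\begin{proof}
\underline{Step 1:} Write $r=m+s$ with $m\in\N$ and $-1/p'<s<1/p$. Then $H^r_p(\R)\hookrightarrow C^{m-1}(\R)$. Let $U\neq\emptyset$ and
\[
F=\overline U\cup\{j\in\Z:\dist(j,U)\ge1\}.
\]
The components $I$ of $\R\setminus F$ have length at most $3$. Let $Hf=f$ on $F$. On each $I$ let $Hf$ be the Hermite polynomial of degree less than $2m$ which has the same derivatives of orders $0,\dots,m-1$ as $f$ at both endpoints. Let $\theta_U$ be smooth, with derivatives bounded independently of $U$, equal to $1$ on $U$, and equal to $0$ where $\dist(\cdot,U)\ge1/2$. Then
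\begin{equation}\label{eq:hermite}
T_Uf=H(\theta_Uf)
\end{equation}
satisfies \eqref{eq:T}. So it suffices to bound $H$ on $H^r_p(\R)$ independently of $F$, and by density we may take $f\in\mathcal S(\R)$.

Scaling and Taylor's formula give $|Hf(x)|\lesssim\max_{j<m}\sup_{|y-x|\le3}|f^{(j)}(y)|$. Since $r>m-1+1/p$, the local Sobolev embedding yields $\|Hf|L_p\|\lesssim\|f|H^r_p\|$. Let $\Pi_I$ be the orthogonal projection of $L_2(I)$ onto the polynomials of degree less than $m$. Integration by parts shows that $(Hf)^{(m)}=\Pi_If^{(m)}$ on $I$. Thus
\[
(f-Hf)^{(m)}=\mathcal Df^{(m)},\qquad\text{where}\quad\mathcal Dg=\sum_I\one_I(g-\Pi_Ig).
\]
Since $\|w|H^r_p\|\sim\|w|L_p\|+\|w^{(m)}|H^s_p\|$, we only need to bound $\mathcal D$ on $H^s_p(\R)$. This operator is self-adjoint and bounded on $L_p$. By duality it remains to consider $0<s<1/p$.

\step2 By {\sc Strichartz} \cite{Str67}, for $0<s<1$ we have $\|g|H^s_p\|\sim\|g|L_p\|+\|Sg|L_p\|$, where
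\[
Sg(x)=\Big(\int_0^\infty\Big(t^{-1-s}\int_{-t}^t|g(x+y)-g(x)|\ud y\Big)^2\frac{\mathrm dt}t\Big)^{1/2}.
\]
The inner integral increases with $t$, so it is at most $ct^{1+s}Sg(x)$ for every $t$. Let $v=\mathcal Dg$ and $d(x)=\dist(x,F)$. We claim that
\begin{equation}\label{eq:hardy}
\|d^{-s}v|L_p(I)\|\lesssim\|Sg|L_p(I)\|\qquad\text{for every component }I=(a,b).
\end{equation}
Let $\mu(t)$ be the mean of $g$ over $(a,a+t)$, and $g_I=\mu(|I|)$. Then $|t\mu'(t)|=|g(a+t)-\mu(t)|\lesssim t^sSg(a+t)$, and so
\[
t^{-s}|g(a+t)-g_I|\lesssim Sg(a+t)+t^{-s}\int_t^{|I|}y^{s-1}Sg(a+y)\ud y.
\]
The same holds at the endpoint $b$. As $s<1/p$, Hardy's inequality gives \eqref{eq:hardy} with $g-g_I$ in place of $v$. The polynomial $\pi=\Pi_Ig-g_I$ satisfies
\begin{equation}\label{eq:pi}
\sup_I\big(|\pi|+|I|\,|\pi'|\big)\lesssim\frac1{|I|}\int_I|g-g_I|\lesssim|I|^s\operatorname*{ess\,inf}_ISg.
\end{equation}
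Since $\int_Id^{-sp}\sim|I|^{1-sp}$, this proves \eqref{eq:hardy}.

\step3 We estimate $Sv(x)$. By \eqref{eq:pi}, the range $t<d(x)$ contributes at most $c\,Sg(x)$. The range $t\ge d(x)$ contributes at most a multiple of $d(x)^{-s}|v(x)|+R(x)$, where the first term is read as $0$ on $F$ and
\[
R(x)=\int_{d(x)}^\infty t^{-1-s}\int_{|y-x|<t}|v(y)|\ud y\,\frac{\mathrm dt}t.
\]
Here monotonicity of the inner integral allowed us to pass from the $L_2$- to the $L_1$-norm in $t$. In the domain of integration we have $d(y)\le2t$. For $0\le w\in L_{p'}(\R)$ with maximal function $Mw$, Fubini's theorem therefore gives
\[
\int Rw\lesssim\int|v(y)|\,Mw(y)\int_{d(y)/2}^\infty t^{-s}\,\frac{\mathrm dt}t\ud y\lesssim\|d^{-s}v|L_p\|\,\|w|L_{p'}\|.
\]
Together with \eqref{eq:hardy} this shows $\|Sv|L_p\|\lesssim\|Sg|L_p\|$.
\end{proof}

Theorem \ref{th:sections} and Proposition \ref{prop:line} give the positive half of the main result.

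\begin{theorem}\label{th:plane}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, $1<p<\infty$, $r>1/p$, and $r-1/p\notin\N$. Then $S^r_pH(\Omega)$ has an extension operator. In particular, so does $S^r_pW(\Omega)$ for every $r\in\N$.
\end{theorem}

\begin{remark}
For $n=2$ the norm \eqref{eq:intr} is explicit. The norm of $g$ in $W^r_p(U)$ is equivalent, uniformly in $U$, to the norm of its Hermite extension \eqref{eq:hermite} in $W^r_p(\R)$. For $n\ge3$, \eqref{eq:intr} reduces the description to the restriction norms on the sections.
\end{remark}

\section{Convex domains and the ball}

\subsection{Integer smoothness}

After a dilation and a translation, a bounded convex domain lies in $(0,1)^n$.

\begin{definition}
Let $r\in\N$ and let $\Omega\subset(0,1)^n$ be open. Then $\cN(\Omega)$ consists of all $f\in L_p(\Omega)$ with the following property. For each $\alpha\in\{0,\dots,r\}^n$ the weak derivative $D^\alpha f$ exists, and
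\[
|D^\alpha f|\le m_\alpha\quad\text{a.e. in }\Omega
\]
for some $m_\alpha\in L_p((0,1)^n)$ which depends only on the variables $x_i$ with $\alpha_i=r$. We put
$\|f|\cN(\Omega)\|=\sum_\alpha\inf\|m_\alpha|L_p((0,1)^n)\|$.
\end{definition}

Thus $D^\alpha f$ is measured first by the supremum over the variables with $\alpha_i<r$, and then in $L_p$ with respect to the others.

\begin{theorem}\label{th:convex}
Let $r\in\N$, $1<p<\infty$, and let $\Omega\subset(0,1)^n$ be open and convex. Then $S^r_pW(\Omega)=\cN(\Omega)$, and this space has an extension operator. Its norm and the equivalence constants depend only on $n$, $r$, and $p$.
\end{theorem}

\begin{proof}
\underline{Step 1:} Let $F\in S^r_pW(\rn)$. We apply the inequality $\sup_{(0,1)}|w|\le\int_0^1(|w|+|w'|)$ to $D^\alpha F$ in each variable with $\alpha_i<r$. This gives $\|F|\cN(\Omega)\|\lesssim\|F|S^r_pW(\rn)\|$.

It remains to construct uniformly bounded operators $\Ext_\Omega:\cN(\Omega)\to S^r_pW(\rn)$ with $(\Ext_\Omega f)|_\Omega=f$. We use induction on $n$, starting with $n=0$, where all spaces consist of scalars. Let $Z=S^r_pW(\R^{n-1})$ and $f\in\cN(\Omega)$.

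\step2 Let $g=\partial_n^rf$. For a dyadic interval $I\subset[0,1)$ the set $U_I=\{x':\{x'\}\times\overline I\subset\Omega\}$ is open and convex. Define
\[
G_j(t)=\Ext_{U_I}\big(g(\cdot,t)|_{U_I}\big),\qquad t\in I,\quad|I|=2^{-j},
\]
with $G_j(t)=0$ if $U_I$ is empty. This is a measurable function of $t$ by Pettis' theorem, because $\cN(U_I)$ is, by induction, separable, reflexive, and embedded in $L_p(U_I)$. For almost all $t$ the functions $m_{(\alpha',r)}(\cdot,t)$ are admissible majorants for $g(\cdot,t)$. Hence $\|G_j|L_p((0,1);Z)\|\lesssim\|f|\cN(\Omega)\|$.

The weak limit $G$ of the $G_j$ is linear in $f$ and obeys the same bound. It equals $g$ on $\Omega$, since $G_j=g$ on any given compact subset of $\Omega$ for large $j$. We extend $G$ by zero in $t$ and put
\[
F_r(x)=\chi(x_n)\int_0^{x_n}\frac{(x_n-t)^{r-1}}{(r-1)!}\,G(x',t)\ud t,\qquad f_r=f-F_r|_\Omega.
\]
Then $\|F_r|S^r_pW(\rn)\|\lesssim\|f|\cN(\Omega)\|$ and $\partial_n^rf_r=0$. By Step 1, also $\|f_r|\cN(\Omega)\|\lesssim\|f|\cN(\Omega)\|$.

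\step3 Let $0\le k<r$, and suppose that $f_{k+1}\in\cN(\Omega)$ satisfies $\partial_n^{k+1}f_{k+1}=0$. Lines parallel to the $x_n$-axis meet $\Omega$ in intervals. Therefore $\partial_n^kf_{k+1}(x)=h(x')$ for a function $h$ on the projection $\Omega'$ of $\Omega$ to $\R^{n-1}$, which is open and convex. Since $k<r$, the majorants of $D^{\alpha'}h=D^{(\alpha',k)}f_{k+1}$ do not depend on $x_n$. So $\|h|\cN(\Omega')\|\le\|f_{k+1}|\cN(\Omega)\|$. Put
\[
F_k(x)=\chi(x_n)\frac{x_n^k}{k!}\,(\Ext_{\Omega'}h)(x'),\qquad f_k=f_{k+1}-F_k|_\Omega.
\]
The norms of $F_k$ and $f_k$ are dominated by that of $f_{k+1}$, and $\partial_n^kf_k=0$. We carry this out for $k=r-1,\dots,0$ and arrive at $f_0=0$. Hence $\Ext_\Omega f=F_0+\dots+F_r$ is the required operator.
\end{proof}

\subsection{Fractional smoothness}

We call a domain \emph{solid} if it is a union of boxes $\prod_i(-t_i,t_i)$. The ball centred at the origin is an example. We first represent $H^r_p(\R)$ in a way that respects all intervals $(-t,t)$ at once.

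\begin{lemma}\label{lem:nest}
Let $r>0$. There are a $\sigma$-finite measure space $\cM$, a measurable function $\varrho:\cM\to[0,\infty)$, and bounded operators $A:H^r_p(\R)\to L_p(\cM)$, $B:L_p(\cM)\to H^r_p(\R)$ such that $BAf=f$ on $(-1,1)$ and, for $0<t\le1$,
\begin{enumerate}
\item[(i)] $f=0$ on $(-t,t)$ implies $Af=0$ on $\{\varrho<t\}$,
\item[(ii)] $g=0$ on $\{\varrho<t\}$ implies $Bg=0$ on $(-t,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build $\cM$ as a finite disjoint union of intervals and atoms. On the atoms we put $\varrho=0$.

\step1 Let $r=m+s$ with $m\in\N_0$ and $0\le s<1$. We store $f(0),\dots,f^{(m-1)}(0)$ on $m$ atoms. On $(-1,1)$ we recover $f$ from these numbers and from $f^{(m)}\in H^s_p(\R)$ by Taylor's formula, multiplied by $\chi$. Both operations are bounded and respect the intervals $(-t,t)$. So it suffices to treat $H^s_p(\R)$ with $0\le s<1$.

\step2 For $x>0$ let $v(x)=\frac12\int_{-1}^1f(xy)\ud y$ and $f_\pm(x)=f(\pm x)-v(x)$. Let $f_\pm=0$ on $(-\infty,0]$. By Minkowski's inequality, $f\mapsto f_\pm$ is bounded on $L_p(\R)$. It is also bounded on $W^1_p(\R)$, since then $f_\pm(0+)=0$. Moreover, $\|v'|L_p(0,1)\|\lesssim\|f'|L_p\|$ and $xv'=(f_++f_-)/2$. Complex interpolation yields
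\[
\|f_\pm|H^s_p(\R)\|+|v(1)|+\|x^{1-s}v'|L_p(0,1)\|\lesssim\|f|H^s_p(\R)\|.
\]
On $(-1,1)$ we have $f(x)=f_+(x)+f_-(-x)+\tilde v(x)$, where
\[
\tilde v(x)=v(1)\chi(x)-\one_{(-1,1)}(x)\int_{|x|}^1v'(y)\ud y.
\]
For any locally absolutely continuous $v$ on $(0,1]$ we have $\|\tilde v|H^s_p(\R)\|\lesssim|v(1)|+\|x^{1-s}v'|L_p(0,1)\|$. This is Hardy's inequality for $s=0$, it is obvious for $s=1$, and it follows by interpolation in between.

The operator $(1+\partial)^s$ is an isomorphism of $H^s_p(\R)$ onto $L_p(\R)$. Both it and its inverse are convolutions with distributions supported in $[0,\infty)$. We store $(1+\partial)^sf_\pm$ on two copies of $(0,\infty)$ with $\varrho(x)=x$, and recover $f_\pm$ by $(1+\partial)^{-s}$.

\step3 It remains to store $v$. Substitute $\tau=\int_x^1y^{-(1-s)p'}\ud y\in[0,\ell)$ and $w(\tau)=v(x)$, and put $\varrho(\tau)=x$. Then $w(0)=v(1)$ and $\|w'|L_p(0,\ell)\|=\|x^{1-s}v'|L_p(0,1)\|$.

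If $\ell<\infty$, we store $w'$ on $(0,\ell)$ and $w(\ell)$ on an atom, and recover $w(\tau)=w(\ell)-\int_\tau^\ell w'$. If $\ell=\infty$, then $w(\tau)=o(\tau)$. We store $g$ and recover $w$ by
\[
g(\tau)=w'(\tau)-\frac{w(\tau)}{1+\tau},\qquad w(\tau)=-(1+\tau)\int_\tau^\infty\frac{g(y)}{1+y}\ud y.
\]
By Hardy's inequalities, both maps are bounded between $L_p(0,\infty)$ and the space normed by $|w(0)|+\|w'|L_p\|$. In either case the values for $\tau>\tau_0$ depend only on the data for $\tau>\tau_0$ and on the atom. This gives (i) and (ii).
\end{proof}

\begin{theorem}\label{th:ball}
Let $\Omega\subset\rn$ be a ball or, more generally, a translate of a bounded solid domain. Then $S^r_pH(\Omega)$ has an extension operator for all $r>0$ and $1<p<\infty$.
\end{theorem}

\begin{proof}
We may assume that $\Omega$ is solid and contained in $(-1,1)^n$. Let
\[
\tilde\Omega=\big\{\xi\in\cM^n:(\varrho(\xi_1),\dots,\varrho(\xi_n))\in\Omega\big\},\qquad Tf=B^{\otimes n}\big(\one_{\tilde\Omega}\,A^{\otimes n}f\big).
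\]
Tensor products of bounded operators between $L_p$-spaces are bounded, so $T$ is bounded on $S^r_pH(\rn)$. Consider the rational $t_1,\dots,t_n>0$ with $\prod_i[-t_i,t_i]\subset\Omega$. The corresponding open boxes cover $\Omega$, and the union of the sets $\prod_i\{\varrho<t_i\}$ is $\tilde\Omega$.

Let $\phi_i\in C_0^\infty(-t_i,t_i)$. By Lemma \ref{lem:nest}, $B^*\phi_i$ vanishes outside $\{\varrho<t_i\}$, and $A^*B^*\phi_i=\phi_i$. Hence $\langle Tf,\otimes_i\phi_i\rangle=\langle f,\otimes_i\phi_i\rangle$, and $Tf=f$ on $\Omega$.

Now let $f=0$ on $\Omega$, and let $h_i\in L_{p'}(\cM)$ vanish outside $\{\varrho<t_i\}$. Then $A^*h_i$ is supported in $[-t_i,t_i]$, so $\langle A^{\otimes n}f,\otimes_ih_i\rangle=\langle f,\otimes_iA^*h_i\rangle=0$. Therefore $A^{\otimes n}f=0$ on $\tilde\Omega$, and $Tf=0$. Thus $T$ satisfies \eqref{eq:T}.
\end{proof}

\begin{remark}\label{rem:cap}
The ball nevertheless behaves differently from the cube. Let $\Omega$ be the unit ball in $\rn$, $n\ge2$, and for small $\delta>0$ let
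\[
f_\delta(x)=\chi(x_1)\cdots\chi(x_{n-1})\,\chi\Big(\frac{1-x_n}\delta\Big).
\]
We apply Lemma \ref{lem:funct} with $\ev_0$ in the first $n-1$ variables and with $g\mapsto\int g(1-\delta s)(\omega_0-\omega_1)(s)\ud s$ in the last one. This gives
\begin{equation}\label{eq:lower}
\|f_\delta|S^r_{p,q}A(\Omega)\|\gtrsim\delta^{1/p-r},\qquad r>1/p.
\end{equation}
On $\Omega$ the function $f_\delta$ depends only on $x_n$ and is supported in a cap of volume $\sim\delta^{(n+1)/2}$. The norms of order $r$ formed with $L_p$-norms of mixed derivatives or mixed differences inside $\Omega$ are therefore $O(\delta^{(n+1)/(2p)-r})$. By \eqref{eq:lower} they do not describe the restriction spaces. In particular, the suprema in the definition of $\cN(\Omega)$ cannot be replaced by $L_p$-norms.

Moreover, $\|f_\delta|S^1_pW(\Omega)\|\lesssim\delta^{1/p-1}$. For $1/p<r<1$ the norm of $f_\delta$ in the complex interpolation space $[L_p(\Omega),S^1_pW(\Omega)]_r$ is thus $O(\delta^{1/p-r+(1-r)(n-1)/(2p)})$. Comparison with \eqref{eq:lower} shows that
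\[
[L_p(\Omega),S^1_pW(\Omega)]_r\ne S^r_pH(\Omega),\qquad1/p<r<1,
\]
whereas equality holds on $\rn$. Consequently no extension operator for the ball is bounded on both $L_p$ and $S^1_pW$. The dependence on $r$ of the operator in Theorem \ref{th:ball} cannot be avoided.
\end{remark}

\end{document}
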